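\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\chr}{char}
\newcommand{\bbA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\sy}[2]{\langle #1,#2\rangle}

\title{Clean Pairs of Elliptic Curves from Intersections of Plane Cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Love found a two-parameter family of elliptic curves containing many pairs $E_1,E_2$ of rank $1$ for which $\CH^1(E_1)_0\otimes\CH^1(E_2)_0$ has finite image in $\CH^2(E_1\times E_2)$. We give a short proof of his theorem. When two Weierstrass cubics are drawn in the same plane, their common points satisfy a relation in the Chow group of the product. The theorem follows by drawing the pair in two ways and subtracting the relations. The argument needs no Kummer surface, no rational or hyperelliptic curve, and no heights.
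\end{abstract}

\maketitle

\section{Introduction}

Let $E_1$ and $E_2$ be elliptic curves over a field $k$, and write $O$ for the origin of either one. The exterior product of cycles is a homomorphism
\[\Phi:\CH^1(E_1)\otimes\CH^1(E_2)\to\CH^2(E_1\times E_2).\]
It carries tensors of degree zero classes into the Albanese kernel, which the conjectures of Bloch and Beilinson \cite{bloch,beilinson} predict to be finite over a number field. The following term is Love's \cite{love}.

\begin{defn}
The product $E_1\times E_2$ is \emph{clean} if $\Phi(\CH^1(E_1)_0\otimes\CH^1(E_2)_0)$ is finite, where the subscript denotes classes of degree zero.
\end{defn}

Love's family consists of the pointed curves
\[E_{s,t}:\ y^2=x^3-3t^2x+2t^3+(1-s-3t)^2s,\qquad P_{s,t}=(1-2t-s,\ 1-3t-s).\]
Our purpose is to give a simpler proof of his main result, \cite[Theorem 1.2]{love}.

\begin{thm}[Love]\label{main}
Suppose that $k$ is infinite, that $\chr k\neq2,3$, and that the torsion subgroups of all elliptic curves over $k$ have bounded order. Then $\bbA^2_k$ has a nonempty Zariski-open subset $\U$ with the following property: whenever $(s,t_1)$ and $(s,t_2)$ lie in $\U(k)$ and both $E_{s,t_1}$ and $E_{s,t_2}$ have rank $1$, the product $E_{s,t_1}\times E_{s,t_2}$ is clean.
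\end{thm}

\begin{rmk}
As in \cite{love}, $\U(k)$ will be the set of all $(s,t)$ such that $E_{s,t}$ is smooth and $P_{s,t}$ has infinite order. We also use ``rank $1$'' in the sense in which it is used there (see the last step in the proof of \cite[Proposition 3.2]{love}): the group $E(k)$ is finitely generated of rank $1$. Finite generation enters only at the end, to pass from a torsion image to a finite one.
\end{rmk}

Merel \cite{merel} showed that torsion is uniformly bounded over each number field, so the theorem applies to all such fields.

\begin{cor}
The conclusion of Theorem~\ref{main} holds for every number field $k$.
\end{cor}

The whole proof is contained in Sections~\ref{cubics} and~\ref{family}. It also gives an explicit bound, independent of the field and the parameters, on the order of the relevant zero-cycle (Proposition~\ref{twelve}). In Section~\ref{examples} we apply the same method, by hand, to two pairs that were left undecided in \cite{love}.

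\section{Context}\label{context}

Over $\mathbb C$, the Albanese kernel of $E_1\times E_2$ is very large, by a theorem of Mumford \cite{mumford}. One can therefore expect relations only among special points. Prasanna and Srinivas obtained such relations from Heegner points; their work is described in \cite{love,GL1}.

Love's proof of Theorem~\ref{main} takes place on the Kummer surface of $E_1\times E_2$. He finds a singular member of Inose's pencil, follows it to infinity, and pulls principal divisors back from this rational curve and from a companion curve. To show that $\U$ is nonempty, he computes a canonical height over $k(T)$ from local heights. Gazaki and Love \cite{GL1,GL2} later gave a general criterion in terms of hyperelliptic curves mapping to the product. It streamlines the step from a rational curve on the Kummer surface to a torsion class, but such a curve through the given point must still be produced.

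The proof below uses the fibre product of $E_1$ and $E_2$ over the $x$-line instead. We need to know nothing about its genus, singularities or components. The two relations we obtain come from the factorizations of two differences of cubic polynomials. The height computation is replaced by the fact that an elliptic curve has only finitely many $N$-torsion points.

The ingredients have antecedents. Proposition~\ref{bezout} is an elementary form of the classical decomposition of the diagonal of $\PP^2$, restricted to a product of two cubics. Its case $E_1=E_2$ is well known; compare \cite{GL1}. The nearest earlier argument we know is in \cite[Section 6.2]{love}, where relations are drawn from principal divisors on genus one members of Inose's pencil. Our two relations can be recognized in Love's picture as two lines through the singular point of his cubic, although the proof makes no use of this.

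We use three standard facts from \cite[Theorem 1.4, Lemma 1.7.2, Example 1.7.4]{fulton}. Proper push-forward respects rational equivalence. The cycle of an effective Cartier divisor on a curve is the sum of its cycles on the irreducible components, counted with their multiplicities. Base change to a finite extension $K/k$, followed by push-forward, is multiplication by $[K:k]$.

\section{Two Cubic Curves in the Plane}\label{cubics}

For $A\in E_1(k)$ and $B\in E_2(k)$, put
\begin{align*}
\sy AB&=\Phi\big(([A]-[O])\otimes([B]-[O])\big)\\
&=[(A,B)]-[(A,O)]-[(O,B)]+[(O,O)].
\end{align*}
The map $A\mapsto[A]-[O]$ is an isomorphism $E_i(k)\to\CH^1(E_i)_0$. Hence $\sy AB$ is additive in each variable, and $E_1\times E_2$ is clean exactly when these classes generate a finite group.

Suppose that $E_i$ is given by an equation $F_i(x,y)=0$, where
\[F_i=y^2+\ell_i(x)y-f_i(x),\qquad \deg\ell_i\le1,\quad\deg f_i=3,\]
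with $O$ at infinity. We do not require $f_i$ to be monic. A point $R$ of the plane that lies on both curves then has a class $\sy RR$.

\begin{prop}\label{bezout}
Suppose that $F_1-F_2=ag$, where $a\in k$ may be zero and $g\in k[x,y]$. Suppose also that the divisor of $g$ on $E_1$ is $\sum_{j=1}^n([R_j]-[O])$, for affine $k$-points $R_j$ which need not be distinct. Then each $R_j$ lies on $E_2$, and
\[\sum_{j=1}^n\sy{R_j}{R_j}=0\quad\text{in }\CH^2(E_1\times E_2).\]
\end{prop}

\begin{proof}
The first assertion is clear. We claim that the cycle
\[Z=\sum_{j=1}^n\big([(R_j,R_j)]-[(O,O)]\big)\]
is rationally equivalent to zero. If $a=0$, then $E_1=E_2$, and $Z$ is the divisor of $g$ on the diagonal.

If $a\ne0$, let $C\subset E_1\times E_2$ be the curve $x_1=x_2$, which is finite and flat over the $x$-line $\PP^1$. Its only point over $x=\infty$ is $(O,O)$, and the rest of it is the affine curve $F_1(x,y_1)=F_2(x,y_2)=0$. On this affine curve the function $y_1-y_2$ is regular. Its scheme of zeros there is the diagonal copy of the finite scheme
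\[\{F_1=F_2=0\}=\{F_1=g=0\},\]
and so has cycle $\sum_j[(R_j,R_j)]$. A principal divisor has degree zero, so the divisor of $y_1-y_2$ on $C$ (summed over the components, if there are several) is $Z$. This proves the claim.

Finally, let $p(A,B)=(A,O)$ and $q(A,B)=(O,B)$. Then
\[\sum_j\sy{R_j}{R_j}=Z-p_*Z-q_*Z=0.\qedhere\]
\end{proof}

\section{The Family}\label{family}

From now on $\chr k\neq2,3$. With $c=1-s-3t$, the equation of $E_{s,t}$ reads
\[y^2=(x-t)^2(x+2t)+c^2s,\qquad P_{s,t}=(t+c,\,c).\]
If the curve is smooth then $cs\ne0$, since otherwise the cubic has a double root at $t$. Whenever $c\neq0$, we may replace $(x,y)$ by $(t+cx,\,cy)$ and divide by $c^2$ to obtain
\begin{equation}\label{model}
E_{s,t}:\ y^2=cx^3+3tx^2+s,\qquad P_{s,t}=(1,1).
\end{equation}
For fixed $s$, all these curves pass through the two points $P=(1,1)$ and $Q=(0,\sqrt s)$.

\begin{prop}\label{twelve}
Let $s,t_1,t_2\in k$ be such that $E_{s,t_1}$ and $E_{s,t_2}$ are smooth. Then $12\sy{P_{s,t_1}}{P_{s,t_2}}=0$.
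\end{prop}

\begin{proof}
Write \eqref{model} for $t=t_i$ as $y^2=f_i(x)=c_ix^3+3t_ix^2+s$. Choose $\lambda$ with $\lambda^3=c_1/c_2$, taking it in $k(\sqrt s)$ if possible. Then $K=k(\sqrt s,\lambda)$ has degree dividing $6$ over $k$. We work over $K$. Since $c_1-c_2=3(t_2-t_1)$, we have
\begin{align}
f_1(x)-f_2(x)&=3(t_2-t_1)\,x^2(x-1),\label{first}\\
f_1(x)-f_2(\lambda x)&=3(t_1-\lambda^2t_2)\,x^2.\label{second}
\end{align}
The zeros of $x$ on the first curve are $\pm Q$, and those of $x-1$ are $\pm P$. Negation is $(x,y)\mapsto(x,-y)$ on both curves, and $\sy{-R}{-R}=\sy RR$. So Proposition~\ref{bezout}, applied to \eqref{first} with $g=x^2(x-1)$, gives
\[4\sy QQ+2\sy PP=0.\]
The equation $y^2=f_2(\lambda x)$ is another model of the second curve, in which $Q$ has the same coordinates. So Proposition~\ref{bezout}, applied to \eqref{second} with $g=x^2$, gives
\[4\sy QQ=0.\]
Subtracting, we find $2\sy PP=0$ over $K$. Pushing forward to $k$ gives $12\sy PP=0$.
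\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $N\ge1$ that kills the torsion subgroup of $E(k)$ for every elliptic curve $E$ over $k$. Over the open subset of $\bbA_k^2$ where the discriminant is nonzero, the curves $E_{s,t}$ form an elliptic scheme with a section $P_{s,t}$. Let $\U$ be the open subset of this base on which $NP_{s,t}\ne O$. A $k$-point lies in $\U$ exactly when $E_{s,t}$ is smooth and $P_{s,t}$ has infinite order.

To see that $\U$ is nonempty, take a $\overline k$-point $(u,v)$ of the elliptic curve $y^2=x^3+1$ with $uv\neq0$ and $N\cdot(u,v)\neq O$. These conditions exclude only finitely many points. Put $s=v^{-2}$, so that $1-s=u^3/v^2\neq0$. Replacing $(x,y)$ by $(ux,vy)$ turns the curve into $y^2=(1-s)x^3+s$ and the point into $(1,1)$. This is \eqref{model} with $t=0$, so $(s,0)\in\U(\overline k)$. As $k$ is infinite, $\U(k)$ is nonempty as well.

Now let $(s,t_1),(s,t_2)\in\U(k)$, with both curves of rank $1$. Then $P_{s,t_i}$ generates a subgroup of some finite index $m_i$ in $E_{s,t_i}(k)$. By Proposition~\ref{twelve}, every class $\sy AB$ is killed by $12m_1m_2$. These classes span a finitely generated group, which is therefore finite.
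\end{proof}

\section{Examples}\label{examples}

Proposition~\ref{bezout} is also useful outside the family. Consider the following models of three curves of rank $1$ over $\QQ$ from Cremona's tables \cite{cremona}:
\begin{align*}
\text{37a1}:&\quad y^2-2xy+y=x^3-x^2,\\
\text{43a1}:&\quad y^2+y=x^3+x^2,\\
\text{53a1}:&\quad y^2+xy+y=x^3-x^2.
\end{align*}
The first is obtained from the usual model $y^2+y=x^3-x$ by replacing $y$ with $y-x$. On each curve the group of rational points is generated by $P=(0,0)$.

The difference of any two of these equations is a constant times $xL$, with $L$ linear. The zeros of $x$ are $\pm P$ on every curve, and contribute $2\sy PP$ to the sum in Proposition~\ref{bezout}. The line $L=0$ meets the two curves in $P$ and two further points, counted with multiplicity. The chord and tangent rule identifies these as follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
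\begin{tabular}{|c|c|c|c|c|c|}
\hline
$E_1,\ E_2$ & $L$ & further points & on $E_1$ & on $E_2$ & relation\\
\hline
37a1, 43a1 & $y-x$ & $(1,1),\ (-1,-1)$ & $2P,\,-3P$ & $-3P,\,2P$ & $9\sy PP=0$\\
37a1, 53a1 & $y$ & $(0,0),\ (1,0)$ & $P,\,-2P$ & $P,\,-2P$ & $8\sy PP=0$\\
43a1, 53a1 & $y+2x$ & $(1,-2),\ (2,-4)$ & $3P,\,-4P$ & $2P,\,-3P$ & $21\sy PP=0$\\
\hline
\end{tabular}
\end{center}

\noindent
The coefficients are $3-6-6=-9$, $\ 3+1+4=8$ and $3+6+12=21$. Thus all three pairs are clean. The first was treated in \cite[Section 6.2]{love}, where the other two are listed as undecided. Further techniques were announced there for Love's thesis \cite{thesis}. We have not seen the text of the thesis, and make no claim of priority for these examples.

\end{document}
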